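\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leff}{\Lambda^{\rm eff}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Homogenization of L\'evy-type operators with non-symmetric random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip 0.1 truein
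\parindent0ex

\begin{abstract}
We study L\'evy-type operators of order $\alpha\in(0,2)$ whose kernels are
stationary, ergodic and not symmetric; for $\alpha\ge1$ the drift is removed.
We prove quenched homogenization when the kernel is an inner product of
functions of the medium at the two ends of the jump, plus a remainder whose
averages decay at a square-Dini rate. The first part needs no mixing, and
neither part needs to be small. The square-Dini condition is sharp: for every
slowly varying rate that violates it we construct a continuous kernel,
arbitrarily close to $1$, for which homogenization fails almost surely.
\end{abstract}

\section{Introduction}

We study the quenched homogenization of the operators
\begin{align}\label{eq:L}
L^\eps u(x)=\int_{\R^d}\frac{u(y)-u(x)}{|x-y|^{d+\alpha}}\,
\Lambda\Big(\frac x\eps,\frac y\eps,\omega\Big)\,dy ,
\end{align}
where $d\ge1$, $0<\alpha<2$, and $\Lambda$ is a random kernel that need not be
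symmetric. Kassmann, Piatnitski and Zhizhina \cite{KPZ19} homogenized
\eqref{eq:L} for symmetric or symmetrizable kernels, both periodic and random,
and, when $\alpha<1$, for non-symmetric periodic Lipschitz kernels. Our subject
is the case they left out.

Let $(T_x)_{x\in\R^d}$ be a measurable, measure-preserving and ergodic action
on a standard probability space $(\Omega,\mathcal F,\PP)$. We take
$\Lambda(x,y,\omega)=a(T_x\omega,y-x)$, where $a$ is measurable and, for some
$\gamma>1$, $C_0>0$ and $\nu\in(0,1]$,
\begin{align}\label{eq:ell}
\gamma^{-1}\le a(\omega,z)\le\gamma,\qquad
|a(T_x\omega,z)-a(\omega,z)|\le C_0|x|^\nu
\end{align}
for all $\omega,x,z$. To include $\alpha\ge1$ we put $K(z)=|z|^{-d-\alpha}$ and
define
\[
L^\eps u(x)=\int_{\R^d}\delta u(x,z)\,a(T_{x/\eps}\omega,z/\eps)\,K(z)\,dz ,
\]
where $\delta u(x,z)$ is any one of the following differences:
\begin{itemize}
\item[(D1)] $u(x+z)-u(x)$, if $0<\alpha<1$;
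\item[(D2)] $\frac12\big(u(x+z)+u(x-z)\big)-u(x)$, if $0<\alpha<2$;
\item[(D3)] $u(x+z)-u(x)-z\cdot\nabla u(x)$, if $1<\alpha<2$.
\end{itemize}
Case (D1) is exactly \eqref{eq:L}. If $a$ is even in $z$, every case gives
\eqref{eq:L} as a principal value. We write $L$ for the operator with $\eps=1$,
and $\D u=-\int\delta u(\cdot,z)K(z)\,dz=c_0(-\Delta)^{\alpha/2}u$. For $m>0$
let $u^\eps=R^\eps_mf$ be the solution of $mu^\eps-L^\eps u^\eps=f$ given by
the Feller semigroup of $L^\eps$, see Section~\ref{sec:pos}. We ask:

\hspace*{3ex}\begin{minipage}{0.85\textwidth}
Is there a constant $\Leff$ such that, almost surely, $u^\eps$ converges to the
solution $u^0$ of $mu^0+\Leff\D u^0=f$?
\end{minipage}

In a periodic medium the answer comes from the kernel of $L^*$ on the torus. In
a random medium its role is played by an \emph{invariant density}: a random
variable $p\ge0$ with $\E p=1$ such that, almost surely, $p(T_x\omega)\,dx$ is
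an invariant measure for the semigroup of $L$. The difficulty is that $p$ need
not exist. We have two results.

\medskip

\emph{(I) Factorized kernels with a square-Dini remainder:} Put
$\rho(z)=(1+|z|^2)^{-(d+\alpha)/2}$. For a bounded function $e$ on $\R^d$ and
$k\in\Z$, we measure the averages of $e$ at scale $2^k$ by
\[
[e]_k^2=\int_{\R^d}\Big|\frac1{|B_{2^k}|}\int_{B_{2^k}(2^kz)}e(y)\,dy\Big|^2
\rho(z)\,dz .
\]
\begin{itemize}
\item[(H)] There are a separable real Hilbert space $\mathcal H$ and bounded
measurable maps $\lambda,\mu:\Omega\to\mathcal H$ such that
\[
a(\omega,z)=\langle\lambda(\omega),\mu(T_z\omega)\rangle+r(\omega,z),
\]
where almost surely, for every $N\ge1$,
\[
\lim_{n\to\infty}\ \sup_{|x|\le N2^n}\ \sum_{k\ge n}[r(T_x\omega,\cdot)]_k^2=0 .
\]
\end{itemize}
We set $\bar a(\omega)=\langle\lambda(\omega),\E\mu\rangle$. For a random
variable $F$ we write $F^\eps(x)=F(T_{x/\eps}\omega)$. Given an invariant
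density $p$, the natural energy norm is
\[
\|v\|_\eps^2=\int_{\R^d}p^\eps(x)\Big(v(x)^2+
\int_{\R^d}\frac{(v(y)-v(x))^2}{|x-y|^{d+\alpha}}\,dy\Big)dx .
\]

\begin{theorem}\label{theo:pos}
Assume \eqref{eq:ell} and {\rm(H)}. There is a unique invariant density $p$, and
$p>0$ almost surely. With $\Leff=\E[p\,\bar a]$ the following holds.
\begin{enumerate}
\item[(i)] Almost surely, $u^\eps\to u^0$ uniformly on $\R^d$ for all $m>0$ and
all $f\in C_0(\R^d)$.
\item[(ii)] For $m>0$ and $f\in L^2(\R^d)$ we have
$\E\|u^\eps-u^0\|_\eps^2\to0$. If $p$ and $1/p$ are bounded, then almost surely
$u^\eps\to u^0$ strongly in $H^{\alpha/2}(\R^d)$ for all $f\in L^2(\R^d)$.
\end{enumerate}
\end{theorem}

\begin{remark*}
\begin{enumerate}
\item[(i)] Condition (H) holds with $r=0$, in every ergodic medium, for finite
sums $\sum_i\lambda_i(T_x\omega)\mu_i(T_y\omega)$. A single product is the
symmetrizable case (Q1) of \cite{KPZ19}. It also holds with $r=0$ for
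\[
\Lambda(x,y,\omega)=\Phi\big(Z(T_x\omega),Z(T_y\omega)\big),
\]
where $Z:\Omega\to\R^n$ is bounded and $\Phi\in C^s$ for an integer $s>n/2$.
Indeed, after a cutoff take $\mathcal H=H^s(\R^n)$, $\lambda=\Phi(Z,\cdot)$,
and let $\mu$ represent evaluation at $Z$. For $n=1$ a Lipschitz $\Phi$
suffices.
\item[(ii)] The condition on $r$ holds if $[r(\omega,\cdot)]_k\le\beta_k$ for a
deterministic square-summable sequence $(\beta_k)_{k\ge0}$. It also holds if
$\E\sup_{|x|\le1}[r(T_x\omega,\cdot)]_k^q\le C2^{-ks}$ for some $q\ge1$ and
$s>d$, as one sees by covering the ball $|x|\le k2^k$ with unit balls.
\item[(iii)] A periodic kernel satisfies (H) with $\mu=1$ and
$[r]_k\le C2^{-k}$. In this case $p$ and $1/p$ are bounded, by \eqref{eq:hk}
below. The conclusions are shift invariant, so they hold at every point of the
torus. Thus Theorem~\ref{theo:pos} contains the convergence asserted in
\cite[Theorem 4]{KPZ19}.
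\item[(iv)] By the Trotter--Kato theorem and \cite[Theorem 4.2.5]{EK86},
part (i) of the theorem gives the quenched invariance principle in the
Skorokhod topology.
\item[(v)] For $\alpha\ge1$ the drift has to be dealt with. If
$\Lambda(x,y)=1+\frac12\sin(y_1-x_1)$, the symbol of the principal value
\eqref{eq:L} has imaginary part
$\frac{c_0}4(|\xi+e_1/\eps|^\alpha-|\xi-e_1/\eps|^\alpha)
\sim\frac{c_0\alpha}2\eps^{1-\alpha}\xi_1$. A drift survives for $\alpha=1$,
and $u^\eps\to0$ in $L^2$ for $\alpha>1$.
\end{enumerate}
\end{remark*}

\medskip

\emph{(II) Continuous kernels:} Theorem 3 of \cite{KPZ19}, in case (Q2), covers
all kernels $\Lambda(T_x\omega,T_y\omega)$ with $\Lambda$ continuous and
symmetric on $\Omega\times\Omega$, where $\Omega$ is compact. Such a function
is a uniform limit of finite sums of products. In view of
Theorem~\ref{theo:pos} one would therefore expect that symmetry can simply be
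dropped. This is false, and the square-Dini condition is the exact threshold.

\begin{theorem}\label{theo:neg}
Let $d\ge1$, $0<\alpha<2$ and $\gamma>1$. Let $(\beta_k)_{k\ge0}$ be positive
with
\[
\beta_k\to0,\qquad \beta_{k+1}/\beta_k\to1,\qquad \sum_k\beta_k^2=\infty .
\]
There are a compact metric space $\Omega$, a continuous action $(T_x)$ with an
ergodic invariant probability measure, and a continuous function
$\Lambda:\Omega\times\Omega\to[\gamma^{-1},\gamma]$ with the following
properties.
\begin{enumerate}
\item[(i)] $\Lambda(T_x\omega,T_y\omega)$ is Lipschitz in $(x,y)$, uniformly in
$\omega$, and $a(\omega,z)=\Lambda(\omega,T_z\omega)$ is even in $z$.
\item[(ii)] There is a continuous function $\bar a$ with
$[a(\omega,\cdot)-\bar a(\omega)]_k\le C\beta_k$ for all $\omega$ and $k\ge0$.
\item[(iii)] There are $\tau>0$ and a deterministic sequence $\eps_J\to0$ such
that almost surely, for all $m>0$ and $f\in C_0(\R^d)$,
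\[
u^{\eps_{2J}}\to(m+\D)^{-1}f,\qquad
u^{\eps_{2J+1}}\to\big(m+(1+\tau)\D\big)^{-1}f
\]
uniformly on $\R^d$.
\end{enumerate}
\end{theorem}

For instance, suppose that the averages of $a(\omega,\cdot)$ at scale $R$
approach $\bar a(\omega)$ at the uniform rate $(\log R)^{-s}$. Homogenization
always holds if $s>1/2$, and it can fail if $s\le1/2$.

\medskip

We now describe earlier work. The symmetric theory of \cite{KPZ19} has been
extended to degenerate ergodic media \cite{CCKW21a}. In the periodic symmetric
case it has been made quantitative \cite{PSSZ25,PSSZ26,CCKW26}. Random kernels
of product form are considered further in \cite{JHMZ26}. Non-symmetric periodic
kernels are treated, for all $\alpha$, in \cite{HDS19,CCKW21b}.

Less is known for random kernels without a reversible measure. Schwab
\cite{Sch13} homogenizes nonlinear equations provided that a comparison
principle of Aleksandrov--Bakelman--Pucci (ABP) type is available. Guillen and
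Schwab \cite{GS12} proved one for kernels $\langle A(x)z,z\rangle/|z|^2$.
Klimsiak, Komorowski and Marino \cite{KKM24} obtain a quenched invariance
principle for kernels of this form. Chen, Chen, Kumagai and Wang \cite{CCKW21c}
treat long range walks with independent jump rates. There the averaged kernel
is deterministic, so no invariant density is needed. To our knowledge,
Theorem~\ref{theo:pos} is the first construction of an invariant density for
non-reversible operators \eqref{eq:L} in a general ergodic medium that does not
rest on an ABP estimate.

The closest predecessor of Theorem~\ref{theo:neg} is the recent disproof of the
nonlocal ABP estimate by Jiang and Xu \cite{JX26}. They concentrate periodic
adjoint solutions by adding oscillations at successive jump lengths. Our
example uses the same kind of concentration, at large scales and with a
prescribed rate, and turns it into a failure of homogenization.

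Several ideas in the proofs come from elsewhere. Obtaining the invariant
density as a weak limit is the method of \cite{PV82,Koz85}. The Lipschitz
random radius of Section~\ref{sub:apriori} is modelled on \cite{GNO20},
Lemma~\ref{lem:scale} on the multiscale Poincar\'e inequality \cite{AKM19}, and
the treatment of the product term on the commutator estimates of \cite{KPV93}.
Square-Dini thresholds and Riesz products are classical in the study of
elliptic measure \cite{CFK81,FJK84}. Riesz products with imaginary coefficients
go back to \cite{SZ47}.

Our results leave some cases open. We do not treat merely measurable kernels,
slow variables, or the uncorrected drift for $\alpha\ge1$, so we do not recover
the symmetric results of \cite{KPZ19} in full. Neither theorem addresses
kernels that are homogeneous of degree zero in $z$ and depend on its direction.

Section~\ref{sec:pos} proves Theorem~\ref{theo:pos}, and
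Section~\ref{sec:neg} proves Theorem~\ref{theo:neg}.

\section{Factorized kernels with a square-Dini remainder}\label{sec:pos}

We begin with some general facts. Unless indicated otherwise, constants depend
only on $d$, $\alpha$, the constants in \eqref{eq:ell}, $\|\lambda\|_\infty$
and $\|\mu\|_\infty$.

We use the following result of Chen and Zhang \cite[Theorem 1.1]{CZ18}; in case
(D2) it is applied to the even part of $a$. Under \eqref{eq:ell} the operator
$L$ has a unique continuous heat kernel $q_t(x,y)$. It defines a conservative
Feller semigroup $P_t$ such that $P_tu-u=\int_0^tP_sLu\,ds$ for
$u\in C_b^2(\R^d)$, and
\begin{align}\label{eq:hk}
\frac{C^{-1}\,t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}\le q_t(x,y)\le
\frac{C\,t}{(t^{1/\alpha}+|x-y|)^{d+\alpha}}\qquad(0<t\le1).
\end{align}
The kernel is stationary by uniqueness, and measurable in $\omega$ by its
parametrix construction. The semigroup $P^\eps_t$ of $L^\eps$ has the kernel
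$q^\eps_t(x,y)=\eps^{-d}q_{t/\eps^\alpha}(x/\eps,y/\eps)$, and
$R^\eps_m=\int_0^\infty e^{-mt}P^\eps_t\,dt$. Hence
\begin{align}\label{eq:dyn}
R_m^\eps(m-L^\eps)u=u\quad(u\in C_b^2),\qquad
\liminf_{t\to0}t^{-1}q^\eps_t(x,y)\ge cK(x-y),
\end{align}
with $c>0$ independent of $\eps$.

For a convolution kernel $\psi$ write $\psi_k=2^{-kd}\psi(2^{-k}\cdot)$. Then
\begin{align}\label{eq:w}
\begin{gathered}
\rho_k(z+y)\le C(1+2^{-k}|y|)^{d+\alpha}\rho_k(z),\\
\rho_k\le2^{k\alpha}K,\qquad \rho_k\le2^{(k-j)\alpha}\rho_j\quad(j\le k).
\end{gathered}
\end{align}
In particular, if $\psi$ is a Schwartz function, convolution with $\psi_k$ is
bounded on $L^2(\rho_k)$, uniformly in $k$. If $\psi$ is a Schwartz function or
$\psi=\rho$, then splitting at $|z|=1$ and using $\rho*\rho\le C\rho$ gives
\begin{align}\label{eq:delta}
\int|\delta\psi(x,z)|K(z)\,dz\le C_\psi\,\rho(x).
\end{align}
Thus $|L^\eps\rho(\cdot/R)|\le CR^{-\alpha}\rho(\cdot/R)$, and Gronwall's lemma
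yields
\begin{align}\label{eq:bar}
P^\eps_t\rho(\cdot/R)\le e^{CtR^{-\alpha}}\rho(\cdot/R)\qquad(R,t,\eps>0).
\end{align}

Fix a radial Schwartz function $\varphi$ with $\hat\varphi=1$ for
$|\xi|\le\frac12$ and $\hat\varphi=0$ for $|\xi|\ge1$. Let
$S_k=\varphi_k*{}$ and $\Delta_k=S_k-S_{k+1}$. Then $S_{k+1}S_k=S_{k+1}$, and
the multiplier of $\Delta_k$ is supported in $2^{-k-2}\le|\xi|\le2^{-k}$. The
\emph{spectrum} of a bounded function is the support of its Fourier transform.
If $v$ has spectrum in $|\xi|\le2^{-k}$, then $v=S_{k-1}v$, so
\begin{align}\label{eq:bl}
|v(x)|\le C_N\|v\|_{L^2(\rho_k)}\qquad(|x|\le N2^k).
\end{align}
The Fourier transform of $\one_{B_1}$ has no zeros in $|\xi|\le1$. Therefore
$\varphi$ is the convolution of $\one_{B_1}$ with a Schwartz function, and
\begin{align}\label{eq:avg}
\|S_ke\|_{L^2(\rho_k)}\le C[e]_k .
\end{align}

Convolutions, $\D$ and $L$ act on a random variable $F$ through its realization
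$x\mapsto F(T_x\omega)$, evaluated at $x=0$. We write $\|F\|_q$ for the norm in
$L^q(\Omega)$. The spectral theorem for $(T_x)$ takes the place of Plancherel's
identity. By Wiener's maximal ergodic theorem,
$MF(\omega)=\sup_{R>0}|B_R|^{-1}\int_{B_R}|F(T_y\omega)|\,dy$ is almost surely
finite for $F\in L^1(\Omega)$, and $\|MF\|_2\le C\|F\|_2$.

\subsection{Auxiliary estimates}

\begin{lemma}\label{lem:scale}
There is $\sigma>0$ such that, for bounded $e$ and for bounded $v$ with
spectrum in $|\xi|\le2^{-k}$,
\[
\Big|\int\delta v(0,z)e(z)K(z)\,dz\Big|\le C2^{-k\alpha}\|v\|_{L^2(\rho_k)}
\sum_{j\in\Z}2^{-\sigma|j-k|}\|S_je\|_{L^2(\rho_j)} .
\]
\end{lemma}

\begin{proof}
For $i\in\Z$ put
$N_i(w)=\|w\|_{L^2(1/\rho_i)}+2^i\|\nabla w\|_{L^2(1/\rho_i)}$. If
$N_i(w)<\infty$, then $w\in L^1$ and
\[
\int we=\int w\,S_ie+\sum_{j<i}\int(w-S_{j+1}w)\,S_je .
\]
By \eqref{eq:w}, for $j<i$ we have
$\|w-S_{j+1}w\|_{L^2(1/\rho_i)}\le C2^{j-i}N_i(w)$ and
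$\rho_i\le2^{(i-j)\alpha}\rho_j$. Hence
\begin{align}\label{eq:msp}
\Big|\int we\Big|\le CN_i(w)\sum_{j\le i}2^{(j-i)(1-\alpha/2)}
\|S_je\|_{L^2(\rho_j)} .
\end{align}

By scaling we may assume $k=0$ and $\|v\|_{L^2(\rho)}=1$. Since $v=S_{-1}v$, we
have $\|\nabla v\|_{L^2(\rho)}+\|v\|_{C^2(B_2)}\le C$. With a smooth dyadic
partition of unity, write $\delta v(0,z)K(z)=\sum_{i\in\Z}w_i(z)$ as follows.
For $i<0$, $w_i$ is the piece on $|z|\approx2^i$. For $i>0$, $w_i$ is the piece
on $|z|\approx2^i$ of the term $-z\cdot\nabla v(0)K(z)$ in case (D3), and is
zero in the other cases. The rest is $w_0$, which vanishes near the origin.

For $i<0$, Taylor's formula gives $N_i(w_i)\le C2^{i(1-\alpha)}$ in case (D1),
and $N_i(w_i)\le C2^{i(2-\alpha)}$ otherwise. For $i>0$ in case (D3), we have
$N_i(w_i)\le C2^{-i(\alpha-1)}$. Away from the origin
$K+|\nabla K|\le C\rho$, so $N_0(w_0)\le C$. Thus $N_i(w_i)\le C2^{-s|i|}$ for
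some $s>0$. Summing \eqref{eq:msp} over $i$ proves the lemma for any
$\sigma<\min(s,1-\alpha/2)$.
\end{proof}

Put $b=\mu-\E\mu$, so that
$a(\omega,z)-\bar a(\omega)=\langle\lambda(\omega),b(T_z\omega)\rangle+r(\omega,z)$.
Write $[r]_j$ for the random variable $[r(\omega,\cdot)]_j$, and define
\begin{gather*}
\osc_j(\omega)=\|S_jb(T_\cdot\,\omega)-S_jb(\omega)\|_{L^2(\rho_j)},\qquad
\err_k=\sum_{j\in\Z}2^{-\sigma|j-k|}\big(\osc_j+[r]_j\big),\\
Y_n=\Big(\sum_{k\ge n}\err_k^2\Big)^{1/2}+\sup_{k\ge n}|S_kb| .
\end{gather*}
Applying \eqref{eq:bl} and \eqref{eq:w} to
$v=S_jb(T_\cdot\,\omega)-S_jb(\omega)$, we get for $|x|\le N2^j$
\begin{align}\label{eq:osc}
|S_jb(T_x\omega)-S_jb(\omega)|+\osc_j(T_x\omega)\le C_N\,\osc_j(\omega).
\end{align}
Moreover $S_{j+1}b(\omega)-S_jb(\omega)=S_{j+1}v(0)$, so
\begin{align}\label{eq:inc}
|S_{j+1}b-S_jb|\le C\,\osc_j .
\end{align}

\begin{lemma}\label{lem:erg}
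Almost surely, for every $N\ge1$:
\begin{enumerate}
\item[(a)] $\sup_{|x|\le N2^n}Y_n(T_x\omega)\to0$ as $n\to\infty$;
\item[(b)] for every $w\in L^1(\R^d)$, as $\eps\to0$,
\[
\sup_{|x|\le N}\Big|\int w(z)\big(a(T_{x/\eps}\omega,z/\eps)
-\bar a^\eps(x)\big)dz\Big|\to0 .
\]
\end{enumerate}
In particular $\gamma^{-1}\le\bar a\le\gamma$ almost surely.
\end{lemma}

\begin{proof}
Since $\rho_j\le2^{j\alpha}K$,
\[
\sum_{j\in\Z}|\hat\varphi(2^j\xi)|^2\int|e^{i\xi\cdot z}-1|^2\rho_j(z)\,dz
\le C\sum_{2^j|\xi|\le1}(2^j|\xi|)^\alpha\le C .
\]
The spectral theorem gives $\E\sum_j\osc_j^2\le C\|b\|_2^2$. By the ergodic
theorem, $S_jb\to0$ almost surely as $j\to\infty$. Together with \eqref{eq:osc}
and (H), this shows that almost surely, for every $N$,
\[
\sup_{|x|\le N2^n}\Big(\sum_{j\ge n}(\osc_j+[r]_j)^2+\sup_{j\ge n}|S_jb|\Big)
(T_x\omega)\to0 .
\]
The quantities $\osc_j+[r]_j$ are uniformly bounded. By Young's inequality, for
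every $i\ge0$,
\[
\sum_{k\ge n}\err_k^2\le C\sum_{j\ge n-i}(\osc_j+[r]_j)^2+C2^{-2\sigma i}.
\]
Letting $n\to\infty$ and then $i\to\infty$ proves (a).

For (b) it suffices, by density, to take a Schwartz function $w$ with compact
spectrum. For bounded $e$ and a suitable $j$ with $2^j\approx c_w/\eps$,
\begin{align}\label{eq:far}
\Big|\int w(z)e(z/\eps)\,dz\Big|=\Big|\int w(z)(S_je)(z/\eps)\,dz\Big|
\le C_w\|S_je\|_{L^2(\rho_j)} .
\end{align}
For $e=a(\omega,\cdot)-\bar a(\omega)$ the last norm is at most
$C(\osc_j+[r]_j+|S_jb|)(\omega)\le CY_j(\omega)$, by \eqref{eq:avg}. Apply this
at $T_{x/\eps}\omega$ and use (a).
\end{proof}

\subsection{A priori estimates for the invariant density}\label{sub:apriori}

For $F\in L^1(\Omega)$ let
$P_t^*F(\omega)=\int F(T_x\omega)\,q_t(x,0)\,dx$. By stationarity,
$\E[G\,P_t^*F]=\E[F\,P_tG]$ for bounded $G$. So $P_t^*$ is a positive semigroup
on $L^1(\Omega)$ that preserves expectations. We approximate the invariant
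density by
\[
\pi_m=m\int_0^\infty e^{-mt}P_t^*1\,dt\qquad(m>0).
\]
Then $\pi_m\ge0$, $\E\pi_m=1$ and $\|P_t^*\pi_m-\pi_m\|_1\le2mt$. If the
realizations of $u$ are uniformly bounded in $C^2_b$, then \eqref{eq:dyn} gives
\begin{align}\label{eq:adj}
\E[\pi_m(mu-Lu)]=m\,\E u .
\end{align}
Each $\pi_m$ is bounded. Indeed, $P_t^*1\le C$ for $t\le1$ by \eqref{eq:hk}.
For $t>1$, \eqref{eq:hk} and \eqref{eq:bar} with $R=t^{1/\alpha}$ give
$q_t(\cdot,0)\le CP_{t-1}\rho\le C\rho(\cdot/R)$, so $P_t^*1\le Ct^{d/\alpha}$.

We shall bound $\pi_m$ uniformly in $m$ after averaging it over a random
radius. Let $\vartheta\in(0,\frac14]$ and put
\[
n_0=\min\{n\ge0: Y_n\le\vartheta\},\qquad
\ell(\omega)=\operatorname*{ess\,sup}_{x\in\R^d}
\big(2^{n_0(T_x\omega)}-\vartheta|x|\big).
\]
By Lemma~\ref{lem:erg}(a), $2^{n_0(T_x\omega)}$ is locally bounded and is
$o(|x|)$, so $\ell<\infty$ almost surely. The realizations of $\ell$ are
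$\vartheta$-Lipschitz. They dominate those of $2^{n_0}$ at Lebesgue points, so
$\ell\ge2^{n_0}$ almost surely. Define the integer $\kappa\ge0$ by
$2^\kappa\le\ell<2^{\kappa+1}$. Then $Y_\kappa\le\vartheta$ almost surely, and
\begin{align}\label{eq:slow}
|y|\le2\ell(\omega)\quad\Longrightarrow\quad
\ell(T_y\omega)\ge\tfrac12\ell(\omega)\ \text{ and }\
|y|\le2^{\kappa(T_y\omega)+3}.
\end{align}

Fix an even Schwartz function $\eta\ge0$ with integral $1$ and spectrum in
$|\xi|\le\frac14$, such that $\eta>0$ on $\overline{B}_4$. The normalized square
of the Fourier transform of an even nonnegative bump supported in $B_{1/8}$
will do. Set
\[
\bar\pi_m(\omega)=(\eta_{\kappa(\omega)}*\pi_m)(\omega).
\]
We say that $G$ \emph{majorizes} $F$ if, almost surely,
$|F(T_y\omega)|\le G(\omega)$ for almost every $|y|\le2\ell(\omega)$. In that
case
\begin{align}\label{eq:maj}
\E[\pi_m|F|]\le C\,\E[\bar\pi_mG]\le C\|\bar\pi_m\|_2\|G\|_2 .
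\end{align}
To see this, note that stationarity gives
\[
\E[\pi_m|F|]=\E\int(\pi_m|F|)(T_y\omega)\,
\frac{\one_{\{|y|\le\ell(T_y\omega)\}}}{|B_{\ell(T_y\omega)}|}\,dy .
\]
If $|y|\le\ell(T_y\omega)$, then $|y|\le2\ell(\omega)$. By \eqref{eq:slow}, the
last fraction is therefore at most $C\eta_{\kappa(\omega)}(y)$.

\begin{proposition}\label{prop:key}
If $\vartheta$ is small enough, then $\|\bar\pi_m\|_2\le2\gamma^2$ for all
$m>0$.
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $\vartheta$ or $m$. Write $\pi=\pi_m$
and $\bar\pi=\bar\pi_m$. Let $g\ge0$ be a bounded random variable that vanishes
where $\kappa$ exceeds some fixed number. Put
\[
h=\sum_{j\ge0}\eta_j*(g\one_{\{\kappa=j\}}),\qquad
u=(m/\gamma+\D)^{-1}h .
\]
Both are nonnegative and bounded, with spectrum in $|\xi|\le\frac14$. We have
$\E h=\E g$ and $m\E u=\gamma\E g$. For $F\in L^2(\Omega)$ we have
$\E[hF]=\E[g\,(\eta_\kappa*F)]$. Hence $\E[h\pi]=\E[g\bar\pi]$, and the maximal
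inequality gives $\|h\|_2\le C\|g\|_2$.

Let $\NN u=Lu+\bar a\D u=\int\delta u\,(a-\bar a)K\,dz$. Then
\[
mu-Lu=m(1-\bar a/\gamma)u+\bar ah-\NN u\ge\gamma^{-1}h-\NN u ,
\]
and \eqref{eq:adj} yields
\begin{align}\label{eq:dual}
\E[g\bar\pi]\le\gamma^2\E g+\gamma\,\E[\pi|\NN u|].
\end{align}
We claim that $\NN u$ has a majorant $G$ with
\begin{align}\label{eq:claim}
\|G\|_2\le C(\vartheta+\vartheta^\alpha)\|g\|_2 .
\end{align}
Granting this, take $g=\bar\pi\one_{\{\kappa\le J\}}$ in \eqref{eq:dual}, use
\eqref{eq:maj}, and let $J\to\infty$. We obtain
$\|\bar\pi\|_2\le\gamma^2+C(\vartheta+\vartheta^\alpha)\|\bar\pi\|_2$. Since
$\bar\pi$ is bounded, the proposition follows.

To prove the claim, put $u_k=\Delta_ku$ and $v_k=2^{-k\alpha}u_k$ for $k\ge0$.
Since $S_0u=u$ and
$\int|\delta S_ku|K\,dz\le C2^{-k\alpha}\|u\|_\infty$, we have
$\NN u=\sum_{k\ge0}\NN u_k$, with uniform convergence. The spectral theorem
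gives
\begin{align}\label{eq:lp}
\sum_{k\ge0}\big(\|v_k\|_2^2+\|\D u_k\|_2^2\big)\le C\|h\|_2^2\le C\|g\|_2^2 .
\end{align}

\emph{Step 1: scales below $\ell$.} The convolution kernel of
$\Delta_k(m/\gamma+\D)^{-1}$ is $2^{k\alpha}\psi_k$, where $\psi$ stays in a
bounded set of Schwartz functions as $k$ and $m$ vary. Also $\Delta_k\eta_j=0$
for $j\ge k$, and $\rho_k*\eta_j\le C\rho_k$ for $j<k$. Hence \eqref{eq:delta}
gives
\[
|\NN u_k|+|\D u_k|\le C\int|\delta u_k|K\,dz\le
C\rho_k*(g\one_{\{\kappa<k\}}).
\]
If $\kappa(T_y\omega)<k<\kappa(\omega)$, then
$\ell(T_y\omega)\le\ell(\omega)/2$, and so $|y|\ge\ell(\omega)/(2\vartheta)$.
Using $\rho_k\le2^{k\alpha}K$ we find
\begin{align}\label{eq:high}
\begin{split}
\sum_{k<\kappa}\big(|\NN u_k|+|\D u_k|\big)
&\le C\ell^\alpha\int_{|y|\ge\ell/(2\vartheta)}g(T_y\omega)K(y)\,dy\\
&\le C\vartheta^\alpha\sup_{R\ge\ell}R^{-d}\int_{B_R}g(T_y\omega)\,dy .
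\end{split}
\end{align}
By \eqref{eq:slow}, the right-hand side is majorized by
$G_1=C\vartheta^\alpha Mg$.

\emph{Step 2: scales above $\ell$, oscillating part.} For fixed $\omega$ and $k$
write
\begin{gather*}
a(\omega,z)-\bar a(\omega)=\langle\lambda(\omega),S_{k+3}b(\omega)\rangle+e(z),\\
e(z)=\langle\lambda(\omega),b(T_z\omega)-S_{k+3}b(\omega)\rangle+r(\omega,z).
\end{gather*}
By \eqref{eq:avg} and \eqref{eq:inc},
$\|S_je\|_{L^2(\rho_j)}\le C[r]_j+C\sum_i\osc_i$, where $i$ runs between $j$ and
$k+3$ inclusive. Hence
$\sum_j2^{-\sigma|j-k|}\|S_je\|_{L^2(\rho_j)}\le C\,\err_k$. With
$w_k=(S_{k+3}b)\,\D u_k$, Lemma~\ref{lem:scale} gives
\[
\big|\NN u_k+\langle\lambda,w_k\rangle\big|\le
C\,\err_k\,(\rho_k*v_k^2)^{1/2}.
\]
Since $Y_\kappa\le\vartheta$, the sum of the right-hand sides over $k\ge\kappa$
is at most $C\vartheta(\sum_{k\ge\kappa}\rho_k*v_k^2)^{1/2}$. By
\eqref{eq:slow} and \eqref{eq:w}, this is majorized by
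\[
G_2=C\vartheta\Big(\sum_{k\ge0}\rho_k*v_k^2\Big)^{1/2},
\]
and $\|G_2\|_2\le C\vartheta\|g\|_2$ by \eqref{eq:lp}.

\emph{Step 3: scales above $\ell$, the paraproduct.} It remains to majorize
$\sum_{k\ge\kappa}w_k$. Put $W=\sum_{k\ge0}w_k$ and
$Q=(\sum_{k\ge0}|w_k|^2)^{1/2}$. For $k\ge\kappa$ we have
$|S_{k+3}b|\le\vartheta$, and for $k<\kappa$ we use \eqref{eq:high}. This gives
\[
Q\le\vartheta\Big(\sum_{k\ge0}|\D u_k|^2\Big)^{1/2}+C\vartheta^\alpha Mg,
\qquad\text{so}\quad \|Q\|_2\le C(\vartheta+\vartheta^\alpha)\|g\|_2 .
\]
The spectrum of $w_k$ lies in $2^{-k-3}\le|\xi|\le2^{-k+1}$. Therefore
$\|W\|_2\le C\|Q\|_2$, and for every $n\ge0$
\[
\sum_{k\ge n}w_k=S_{n-2}\Big(W-\sum_{\max(0,n-4)\le k<n}w_k\Big).
\]
At a point $T_y\omega$ with $|y|\le2^{n+3}$, the right-hand side is bounded by
$CM(|W|+Q)(\omega)$. By \eqref{eq:slow}, $G_3=CM(|W|+Q)$ majorizes
$\langle\lambda,\sum_{k\ge\kappa}w_k\rangle$. Now $G=G_1+G_2+G_3$ satisfies
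\eqref{eq:claim}.
\end{proof}

\begin{proposition}\label{prop:dens}
There is a unique invariant density $p$, and $p>0$ almost surely.
\end{proposition}

\begin{proof}
Fix $\vartheta$ as in Proposition~\ref{prop:key}, and let $A\in\mathcal F$. By
\eqref{eq:w}, $\rho*\one_A$ is majorized by
$C\min(1,\ell^{d+\alpha}\rho*\one_A)$. So \eqref{eq:hk} and \eqref{eq:maj} give,
for all $m$ and $R$,
\[
\E[\one_AP_1^*\pi_m]\le C\,\E[\pi_m\,(\rho*\one_A)]\le
C\big(\PP(\ell>R)+R^{d+\alpha}\PP(A)\big)^{1/2}.
\]
Thus the family $(P_1^*\pi_m)$ is uniformly integrable. Recall that
$\|P_t^*\pi_m-\pi_m\|_1\le2mt$. Along a sequence $m\to0$, therefore, $\pi_m$
converges weakly in $L^1(\Omega)$ to some $p\ge0$ with $\E p=1$ and $P_t^*p=p$
for all $t$.

By stationarity and Fubini's theorem, almost surely
\[
\int p(T_x\omega)P_tf(x)\,dx=\int p(T_x\omega)f(x)\,dx
\]
for all $f\in C_c(\R^d)$ and all rational $t>0$. The identity extends to all
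$t$ by dominated convergence, using \eqref{eq:bar} and
$\int p(T_x\omega)\rho(x)\,dx\le CMp(\omega)<\infty$. So $p$ is an invariant
density.

A nonzero nonnegative fixed point $F$ of $P_1^*$ satisfies $F\ge c\rho*F$, and
hence is almost surely positive by ergodicity. In particular $p>0$. Any other
invariant density $p'$ is also fixed by $P_1^*$. Then
$(p-p')^+\le P_1^*(p-p')^+$, and equality holds because the expectations agree.
As $\E(p-p')=0$, the function $(p-p')^+$ cannot be almost surely positive. So it
vanishes, and $p=p'$.
\end{proof}

\subsection{Passage to the limit}

We fix $\omega$ in a set of full measure on which the following hold:
Lemma~\ref{lem:erg} applies, $p(T_x\omega)dx$ is invariant,
$Mp(\omega)<\infty$, and $F^\eps\to\E F$ weakly in $L^1_{\rm loc}(\R^d)$ for each
of the random variables $F=p$, $p\bar a$, $\one_{\{p<1/n\}}$. The last property
is the ergodic theorem \cite[Chapter 7]{JKO94}. Constants may now depend on $m$
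and on the test function.

The measure $p^\eps dx$ is invariant for $P_t^\eps$. Hence $P_t^\eps$ is a
strongly continuous contraction semigroup on $L^2(p^\eps dx)$, and
\[
\int p^\eps v\,(v-P^\eps_tv)\,dx=\frac12\iint p^\eps(x)q^\eps_t(x,y)
(v(y)-v(x))^2\,dy\,dx .
\]
Take $v=R_m^\eps f$ with $f\in L^2(p^\eps dx)$, divide by $t$, and let $t\to0$.
Fatou's lemma and \eqref{eq:dyn} give
\begin{align}\label{eq:en}
\|R^\eps_mf\|_\eps^2\le C\int p^\eps f\,R^\eps_mf\,dx\le C\int p^\eps f^2\,dx .
\end{align}

\begin{proof}[Proof of Theorem~\ref{theo:pos}]
The statements about $p$ are Proposition~\ref{prop:dens}. First let
$f=(m+\Leff\D)\phi$ with $\phi\in C_c^\infty(\R^d)$, so that $u^0=\phi$. By
\eqref{eq:dyn},
\[
v_\eps:=u^\eps-\phi=R^\eps_mf_\eps,\qquad f_\eps:=(L^\eps+\Leff\D)\phi .
\]
By \eqref{eq:delta}, and by \eqref{eq:bar} with $R$ large, we have
$|f_\eps|+|v_\eps|\le C\rho$. Since $\int p^\eps\rho\le CMp(\omega)$, the norms
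$\|v_\eps\|_\eps$ are bounded. The functions $\delta\phi(x,\cdot)K$, $x\in\R^d$,
form a relatively compact subset of $L^1(\R^d)$. So Lemma~\ref{lem:erg}(b) gives
\begin{align}\label{eq:res}
f_\eps=(\Leff-\bar a^\eps)\D\phi+o(1)\qquad\text{locally uniformly.}
\end{align}

\emph{Convergence in energy.} For $0<s<1$ let $\tilde v_\eps(x)$ be the average
of $v_\eps$ over $B_s(x)$. By Jensen's inequality,
\[
\int p^\eps(v_\eps-\tilde v_\eps)^2\,dx\le Cs^\alpha\|v_\eps\|_\eps^2 .
\]
For fixed $s$ the functions $\tilde v_\eps$ are uniformly Lipschitz and bounded
by $C\rho$. The definition of $\Leff$ implies
$p^\eps(\Leff-\bar a^\eps)\to0$ weakly in $L^1_{\rm loc}$. By \eqref{eq:res} and
the Arzel\`a--Ascoli theorem, $\int_{B_N}p^\eps f_\eps\tilde v_\eps\to0$ for
every $N$. The integral over the complement of $B_N$ is at most
$CN^{-d-\alpha}Mp(\omega)$. Hence \eqref{eq:en} gives
$\limsup_\eps\|v_\eps\|_\eps^2\le C(\omega)s^{\alpha/2}$ for every $s$, that is,
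\begin{align}\label{eq:conv}
\|v_\eps\|_\eps\to0 .
\end{align}

\emph{Uniform convergence.} The set $\{x\in B_N:p^\eps(x)<1/n\}$ has limiting
measure $|B_N|\,\PP(p<1/n)$, which tends to $0$ as $n\to\infty$. So
\eqref{eq:conv} implies that $v_\eps\to0$ locally in measure. Let $x_\eps$ be a
maximum point of $|v_\eps|$. Suppose that $v_\eps(x_\eps)\ge c_1>0$ along a
sequence; the case of a negative value is symmetric. The points $x_\eps$ stay
bounded because $|v_\eps|\le C\rho$. From
$v_\eps-P^\eps_tv_\eps=\int_0^tP_s^\eps(f_\eps-mv_\eps)\,ds$ we get
$|v_\eps-P_t^\eps v_\eps|\le Ct$. Fatou's lemma and \eqref{eq:dyn} then yield
\[
\int\big(v_\eps(x_\eps)-v_\eps(y)\big)K(y-x_\eps)\,dy\le C .
\]
The integrand is nonnegative, $v_\eps\to0$ locally in measure, and $K$ is not
integrable at the origin. So the left-hand side tends to infinity, a
contradiction. Thus $v_\eps\to0$ uniformly.

\emph{General data.} The functions $(m+\Leff\D)\phi$ are dense in $C_0(\R^d)$ and
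in $L^2(\R^d)$. Since $\|R_m^\eps f\|_\infty\le\|f\|_\infty/m$, part (i) follows.

By \eqref{eq:en}, $\|v_\eps\|_\eps^2\le C\int p^\eps\rho$. These random
variables are uniformly integrable, being mixtures of translates of $p$. So
\eqref{eq:conv} gives $\E\|v_\eps\|_\eps^2\to0$. For general $f\in L^2(\R^d)$,
\eqref{eq:en} and $\E p^\eps(x)=1$ show that
$\E\|u^\eps\|_\eps^2+\E\|u^0\|_\eps^2\le C\|f\|_{L^2}^2$. The first assertion of
(ii) follows by density. If $p$ and $1/p$ are bounded, then $\|\cdot\|_\eps$ is
uniformly equivalent to the norm of $H^{\alpha/2}(\R^d)$, and the second
assertion follows from \eqref{eq:en}, \eqref{eq:conv} and density.
\end{proof}

\section{Continuous kernels without a homogenized limit}\label{sec:neg}

This section proves Theorem~\ref{theo:neg}. We first build a limit-periodic
kernel whose process spends most of its time, at large scales, in sets of very
small probability. We then change the speed of the process on those sets.

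Constants may depend on the sequence $(\beta_k)$, but not on $J$ unless this is
indicated. Since $\beta_{k+1}/\beta_k\to1$, for every $s>0$
\begin{align}\label{eq:sv}
\beta_j\le C_s2^{s|j-k|}\beta_k\qquad(j,k\ge0).
\end{align}
In particular $2^{-sk}=o(\beta_k)$ and $\sum_{k\in4\mathbb N}\beta_k^2=\infty$.

\subsection{A limit-periodic kernel}

Let $\Sigma$ be the compact group of sequences $\theta=(\theta_k)_{k\ge0}$ in
$\R/2\pi\Z$ with $2\theta_{k+1}=\theta_k$, equipped with its Haar measure. The
action $(T_x\theta)_k=\theta_k+2^{-k}x_1$ has dense orbits and is therefore
ergodic.

Let $\tau>0$ be small. Choose finite sets $I_J\subset4\mathbb N$, $J\ge1$,
inductively, so that $\min I_{J+1}>\max I_J$ and, with
$\eps_J=J^{-1}2^{-\max I_J}$,
\begin{align}\label{eq:blocks}
\max_{k\in I_J}\beta_k\le\tau2^{-J},\qquad
V_J:=\sum_{k\in I_J}\beta_k^2\ge2^J,\qquad
2^{\min I_{J+1}}\ge J/\eps_J .
\end{align}

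Let $\Theta$ be a smooth even real function on $\R$ that equals $1$ for
$\frac34\le|\xi|\le\frac54$ and is supported in $\frac12<|\xi|<\frac32$. Let
$\psi$ be the even Schwartz function with
$\int e^{-i\xi t}\psi(t)\,dt=-c_0|\xi|^\alpha\Theta(\xi)$. Integrating $K$ over
$z_2,\dots,z_d$ gives $c_1|z_1|^{-1-\alpha}$ with $c_1>0$. Put
$\chi(t)=c_1^{-1}|t|^{1+\alpha}\psi(t)$. Then $\chi$ is even,
$|\chi(t)|\le C\min(|t|,t^{-2})$, $|\chi'(t)|\le C(1+|t|)^{-2}$, and
\begin{align}\label{eq:symb}
\int_{\R^d}(1-\cos\xi z_1)\,\chi(2^{-k}z_1)K(z)\,dz
=c_0|\xi|^\alpha\,\Theta(2^k\xi)\qquad(\xi\in\R).
\end{align}

For an integer $n_J\ge\max I_J$ to be chosen, define
\begin{align*}
r_J(\theta,t)&=\sum_{k\in I_J}\beta_k\cos\theta_k\;\chi(2^{-k}t),\\
e_J(\theta,t)&=\sum_{i\in\Z\setminus\{0\}}(-1)^i\,
r_J(\theta,t+i\pi2^{n_J}).
\end{align*}
The sum $r_J+e_J$ is even in $t$ and changes sign under
$t\mapsto t+\pi2^{n_J}$. So it depends on $t$ only through $2^{-n_J}t$ modulo
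$2\pi$, and
\[
\Lambda_J(\theta,\theta')=(r_J+e_J)\big(\theta,2^{n_J}(\theta'_{n_J}-\theta_{n_J})\big)
\]
is a continuous function on $\Sigma\times\Sigma$ with
$\Lambda_J(\theta,T_z\theta)=(r_J+e_J)(\theta,z_1)$. Along orbits it is Lipschitz
in both variables, with constant $C\sum_{k\in I_J}\beta_k2^{-k}$.

We regard functions of $z_1$ as functions on $\R^d$. If the integrals of $e$
over all intervals are bounded by $A$, then $[e]_j\le CA2^{-j}$. Since
$r_J(\theta,\cdot)$ is integrable and $r_J+e_J$ is antiperiodic, this gives
$[e_J]_j\le C_J2^{-j}$, uniformly in $\theta$ and $n_J$. As $n_J\to\infty$, the
function $e_J$ stays bounded and tends to zero uniformly on
$|t|\le\pi2^{n_J-1}$. Hence $\sup_\theta[e_J]_j\to0$ for each fixed $j$. Finally
$|r_J|\le C\tau2^{-J}$, because $\sum_k|\chi(2^{-k}t)|\le C$. We can therefore
fix $n_J$ so large that
\[
|\Lambda_J|\le C\tau2^{-J},\qquad
\sup_\theta[e_J]_j\le2^{-J}\beta_j\quad\text{for all }j\ge0 .
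\]

Put $\Lambda_*=1+\sum_J\Lambda_J$, $e=\sum_Je_J$ and $I=\bigcup_JI_J$. Then
$\Lambda_*$ is continuous, Lipschitz along orbits, and
$|\Lambda_*-1|\le C\tau$. Moreover
\begin{align}\label{eq:star}
\Lambda_*(\theta,T_z\theta)=1+\sum_{k\in I}\beta_k\cos\theta_k\;\chi(2^{-k}z_1)
+e(\theta,z_1).
\end{align}
By dominated convergence,
\begin{align}\label{eq:esmall}
\sup_\theta[e]_j\le\sum_J\min(2^{-J}\beta_j,C_J2^{-j})=o(\beta_j)
\qquad(j\to\infty).
\end{align}
Next, $[\chi(2^{-k}\cdot)]_j\le C2^{-|j-k|\alpha/2}$. For $j\ge k$ this holds
because $\chi$ is integrable. For $j<k$ it follows from
$|\chi(t)|\le C\min(|t|,1)$ and $\rho_j\le2^{j\alpha}K$. With \eqref{eq:sv} we
conclude that
\begin{align}\label{eq:mod}
[\Lambda_*(\theta,T_\cdot\,\theta)-1]_j\le C\beta_j\qquad(\theta\in\Sigma,\ j\ge0).
\end{align}

\subsection{An auxiliary problem for Riesz products}

Let $L_*$ be the operator with kernel $\Lambda_*$ and $\eps=1$. Put
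$t_J=2\pi/V_J$ and
\[
F_J(\theta)=\prod_{k\in I_J}(1+it_J\beta_k\cos\theta_k).
\]
This product and all its subproducts are bounded in modulus by
$\exp(t_J^2V_J/2)\le1+C2^{-J}$. The frequencies $2^{-k}$ are lacunary, so
$\E F_J=1$. Markov's inequality, applied to $1+C2^{-J}-\re F_J\ge0$, gives
\begin{align}\label{eq:rare}
\PP(\re F_J<\tfrac12)\le C2^{-J}.
\end{align}
The next lemma shows that the process nevertheless sees $F_J\approx-1$.

\begin{lemma}\label{lem:riesz}
There are real trigonometric polynomials $X_J$ on $\Sigma$ such that
$\|X_J\|_\infty\le C2^{\alpha\max I_J}$ and
\[
\sup_\Sigma|1+\re F_J-L_*X_J|\to0\qquad(J\to\infty).
\]
\end{lemma}

\begin{proof}
All error terms below are uniform on $\Sigma$. Let $U$ be a trigonometric
polynomial whose realizations have frequencies in
$2^{-k-1}\le|\xi|\le2^{-k+2}$ and which satisfies
$\|U\|_\infty\le C2^{k\alpha}$. By Lemma~\ref{lem:scale}, \eqref{eq:avg},
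\eqref{eq:esmall} and \eqref{eq:sv}, the term $e$ in \eqref{eq:star} contributes
$o(\beta_k)$ to $L_*U$ as $k\to\infty$. Hence \eqref{eq:symb} gives
\begin{align}\label{eq:LU}
L_*U=-\D U-\sum_{j\in I}\beta_j\cos\theta_j\;\Theta_j\D U+o(\beta_k),
\end{align}
where $\Theta_j$ is the Fourier multiplier $\Theta(2^j\xi)$.

Fix $k\in I_J$, and let $F'$ be the product of the factors of $F_J$ with index
larger than $k$. Since $I\subset4\mathbb N$, its frequencies satisfy
$|\xi|\le2^{-k}/15$. Therefore $\Theta_k$ fixes $F'\cos\theta_k$, every other
$\Theta_j$ with $j\in I$ annihilates it, and all $\Theta_j$ with $j\in I$
annihilate $F'\cos2\theta_k$. By Bernstein's inequality,
$U=\D^{-1}(F'\cos\theta_k)$ and $U'=\D^{-1}(F'\cos2\theta_k)$ are bounded by
$C2^{k\alpha}$. So \eqref{eq:LU} yields
\begin{align*}
L_*U&=-F'\cos\theta_k-\beta_kF'\cos^2\theta_k+o(\beta_k),\\
L_*U'&=-F'\cos2\theta_k+o(\beta_k).
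\end{align*}
With $U_k=U-\frac12\beta_kU'$ this becomes
$F'\cos\theta_k=-\frac12\beta_kF'-L_*U_k+o(\beta_k)$. Writing
$x_k=t_J\beta_k^2/2$, we obtain
\[
(1+it_J\beta_k\cos\theta_k)F'=(1-ix_k)F'-it_J\beta_kL_*U_k+o(x_k).
\]
We apply this identity to the indices $k\in I_J$ in increasing order. Since
$\sum_{k\in I_J}x_k=\pi$, all partial products of the numbers $1-ix_k$ are
bounded. We get
\[
F_J=\prod_{k\in I_J}(1-ix_k)+L_*X+o(1),\qquad
\|X\|_\infty\le C\sum_{k\in I_J}2^{k\alpha}.
\]
As $\max_{k\in I_J}x_k\to0$, the product tends to $e^{-i\pi}=-1$. Take
$X_J=\re X$.
\end{proof}

\subsection{Passage to the limit along two sequences}

Let $\zeta_J=\min\big(1,\max(0,-2\re F_J)\big)$. Then $\zeta_J=0$ where
$\re F_J\ge0$, and $\zeta_J=1$ where $\re F_J\le-\frac12$. Since
$\re F_J\ge-1-C2^{-J}$,
\begin{align}\label{eq:ind}
\one_{\{\zeta_J\ne1\}}\le2(1+\re F_J)+C2^{-J}.
\end{align}
Put $\Lambda^{(J)}=1$ for even $J$ and $\Lambda^{(J)}=1+\tau$ for odd $J$, and
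define
\[
g_0=1,\qquad g_J=(1-\zeta_J)g_{J-1}+\zeta_J\Lambda^{(J)} .
\]
Then $1\le g_J\le1+\tau$. By Bernstein's inequality, $F_J$ and $\zeta_J$ are
Lipschitz along orbits with constant $C2^{-\min I_J}$. These constants are
summable, so the $g_J$ are Lipschitz along orbits with a common constant $C_1$.

The set $\Sigma'=\{\liminf_J\re F_J\ge\frac12\}$ is invariant. It has full
measure by \eqref{eq:rare} and the Borel--Cantelli lemma. If $\theta\in\Sigma'$
and $i$ is large, then $\zeta_i(T_x\theta)=0$ for $|x|\le c2^{\min I_i}$. Hence
$g=\lim g_J$ exists on $\Sigma'$ and is $C_1$-Lipschitz along orbits. By
\eqref{eq:blocks}, for $\theta\in\Sigma'$ and large $J$,
\begin{align}\label{eq:gJ}
g(T_{x/\eps_J}\theta)=\Lambda^{(J)}\qquad\text{if }|x|\le cJ\ \text{ and }\
\zeta_J(T_{x/\eps_J}\theta)=1 .
\end{align}

\begin{proof}[Proof of Theorem~\ref{theo:neg}]
Let $\mathcal G$ be the set of $C_1$-Lipschitz functions
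$G:\R^d\to[1,1+\tau]$. It is compact and metrizable under locally uniform
convergence. Let $\Omega=\Sigma\times\mathcal G$, with the continuous action
$T_x(\theta,G)=(T_x\theta,G(\cdot+x))$. We equip $\Omega$ with the image of Haar
measure under $\theta\mapsto(\theta,g(T_\cdot\,\theta))$, which is invariant and
ergodic. Define
\[
\Lambda\big((\theta,G),(\theta',G')\big)=G(0)\,\Lambda_*(\theta,\theta'),
\qquad\bar a(\theta,G)=G(0).
\]
The function $\Lambda$ is continuous, and it takes values in
$[\gamma^{-1},\gamma]$ if $\tau$ is small. Property (i) holds by construction,
and (ii) follows from \eqref{eq:mod}.

To prove (iii), fix $\theta\in\Sigma'$, so that $L=gL_*$ along its orbit. Let
$\phi\in C_c^\infty(\R^d)$ and $\eps=\eps_J$. From (ii), \eqref{eq:avg} and
\eqref{eq:far} we get $L^\eps\phi=-g^\eps\D\phi+o(1)$ uniformly on $\R^d$. Here
we again use the relative compactness of $\{\delta\phi(x,\cdot)K\}$ in $L^1$.
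Since $\D\phi$ vanishes at infinity and $g\ge1$, it follows from \eqref{eq:gJ},
\eqref{eq:ind} and Lemma~\ref{lem:riesz} that, uniformly on $\R^d$,
\begin{align*}
\big|(L^\eps+\Lambda^{(J)}\D)\phi\big|
&\le C\,\one_{\{\zeta_J^\eps\ne1\}}+o(1)\\
&\le2C\,g^\eps\,(1+\re F_J)^\eps+o(1)
=2C\,L^\eps(\eps^\alpha X_J^\eps)+o(1).
\end{align*}
By \eqref{eq:dyn},
\[
\|R^\eps_mL^\eps(\eps^\alpha X_J^\eps)\|_\infty
=\eps^\alpha\|mR_m^\eps X_J^\eps-X_J^\eps\|_\infty
\le2\eps_J^\alpha\|X_J\|_\infty\le CJ^{-\alpha}.
\]
Since $R_m^\eps$ preserves positivity, we conclude that
\[
R^{\eps_J}_m(m+\Lambda^{(J)}\D)\phi-\phi
=R_m^{\eps_J}(L^{\eps_J}+\Lambda^{(J)}\D)\phi\longrightarrow0
\]
uniformly. For each parity of $J$, the functions $(m+\Lambda^{(J)}\D)\phi$ are
dense in $C_0(\R^d)$. This proves (iii).
\end{proof}

{\small
\begin{thebibliography}{CCKW21a}

\bibitem[AKM19]{AKM19}
S.~Armstrong, T.~Kuusi, and J.-C. Mourrat.
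\emph{Quantitative stochastic homogenization and large-scale regularity}.
Springer, 2019.

\bibitem[CFK81]{CFK81}
L.~Caffarelli, E.~Fabes, and C.~Kenig.
Completely singular elliptic-harmonic measures.
\emph{Indiana Univ. Math. J.}, 30, 1981.

\bibitem[CCKW21a]{CCKW21a}
X.~Chen, Z.-Q. Chen, T.~Kumagai, and J.~Wang.
Homogenization of symmetric stable-like processes in stationary ergodic media.
\emph{SIAM J. Math. Anal.}, 53, 2021. arXiv:2003.08581.

\bibitem[CCKW21b]{CCKW21b}
X.~Chen, Z.-Q. Chen, T.~Kumagai, and J.~Wang.
Periodic homogenization of non-symmetric L\'evy-type processes.
\emph{Ann. Probab.}, 49, 2021. arXiv:2007.03388.

\bibitem[CCKW21c]{CCKW21c}
X.~Chen, Z.-Q. Chen, T.~Kumagai, and J.~Wang.
Quenched invariance principle for long range random walks in balanced random
environments.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021. arXiv:2007.03391.

\bibitem[CCKW26]{CCKW26}
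X.~Chen, Z.-Q. Chen, T.~Kumagai, and J.~Wang.
High-order convergence rates of periodic homogenization for symmetric L\'evy
type operators. arXiv:2606.29131.

\bibitem[CZ18]{CZ18}
Z.-Q. Chen and X.~Zhang.
Heat kernels for time-dependent non-symmetric stable-like operators.
\emph{J. Math. Anal. Appl.}, 465, 2018. arXiv:1709.04614.

\bibitem[EK86]{EK86}
S.~Ethier and T.~Kurtz.
\emph{Markov processes: characterization and convergence}. Wiley, 1986.

\bibitem[FJK84]{FJK84}
E.~Fabes, D.~Jerison, and C.~Kenig.
Necessary and sufficient conditions for absolute continuity of
elliptic-harmonic measure. \emph{Ann. of Math.}, 119, 1984.

\bibitem[GNO20]{GNO20}
A.~Gloria, S.~Neukamm, and F.~Otto.
A regularity theory for random elliptic operators.
\emph{Milan J. Math.}, 88, 2020.

\bibitem[GS12]{GS12}
N.~Guillen and R.~Schwab.
Aleksandrov--Bakelman--Pucci type estimates for integro-differential equations.
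\emph{Arch. Ration. Mech. Anal.}, 206, 2012. arXiv:1101.0279.

\bibitem[HDS19]{HDS19}
Q.~Huang, J.~Duan, and R.~Song.
Homogenization of non-symmetric jump processes. arXiv:1812.11624.

\bibitem[JX26]{JX26}
Y.~Jiang and L.~Xu.
A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a
nonlocal operator. arXiv:2610.16162.

\bibitem[JKO94]{JKO94}
V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik.
\emph{Homogenization of differential operators and integral functionals}.
Springer, 1994.

\bibitem[JHMZ26]{JHMZ26}
X.~Jin, W.~Huo, L.~Ma, and Z.~Zhang.
Periodic and stochastic homogenization of general nonlocal operators with
oscillating coefficients. arXiv:2604.12845.

\bibitem[KPZ19]{KPZ19}
M.~Kassmann, A.~Piatnitski, and E.~Zhizhina.
Homogenization of L\'evy-type operators with oscillating coefficients.
\emph{SIAM J. Math. Anal.}, 51, 2019. Theorem numbers refer to the July 2018
version, arXiv:1807.04371.

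\bibitem[KPV93]{KPV93}
C.~Kenig, G.~Ponce, and L.~Vega.
Well-posedness and scattering results for the generalized Korteweg--de Vries
equation via the contraction principle.
\emph{Comm. Pure Appl. Math.}, 46, 1993.

\bibitem[KKM24]{KKM24}
T.~Klimsiak, T.~Komorowski, and L.~Marino.
Homogenization of stable-like operators with random, ergodic coefficients.
arXiv:2402.04752.

\bibitem[Koz85]{Koz85}
S.~M. Kozlov.
The method of averaging and walks in inhomogeneous environments.
\emph{Russian Math. Surveys}, 40, 1985.

\bibitem[PV82]{PV82}
G.~Papanicolaou and S.~R.~S. Varadhan.
Diffusions with random coefficients. In \emph{Statistics and probability:
essays in honor of C.~R. Rao}. North-Holland, 1982.

\bibitem[PSSZ25]{PSSZ25}
A.~Piatnitski, V.~Sloushch, T.~Suslina, and E.~Zhizhina.
Operator estimates in homogenization of L\'evy-type operators with periodic
coefficients. arXiv:2412.20408.

\bibitem[PSSZ26]{PSSZ26}
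A.~Piatnitski, V.~Sloushch, T.~Suslina, and E.~Zhizhina.
Homogenization of L\'evy-type operators: operator estimates with correctors.
arXiv:2601.06832.

\bibitem[SZ47]{SZ47}
R.~Salem and A.~Zygmund.
On lacunary trigonometric series.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 33, 1947.

\bibitem[Sch13]{Sch13}
R.~Schwab.
Stochastic homogenization for some nonlinear integro-differential equations.
\emph{Comm. Partial Differential Equations}, 38, 2013. arXiv:1101.6052.

\end{thebibliography}
}

\end{document}
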